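# Ising scaling and the critical line of the spin-$S$ quantum XY chain at weak anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-$S$ XY chain of $N$ sites in a transverse field $h$ is compared with an exactly solvable chain. For every $S$ and each sufficiently small anisotropy $\eta$, we prove that long chains have a unique gapped ground state just above, and a gapped doublet just below, the line $h=S+(2S^3-S/2)\eta^2+O(\eta^{5/2}|\ln\eta|^3)$. For $N^{-1}\ll\eta\ll N^{-2/3}$, we prove that the central charge, the operator content and the finite-size scaling functions of all low-lying levels are those of the $2D$ Ising model.

---

Universality predicts that the critical behaviour of a quantum chain does not depend on the size of its spins. For the XY chain in a transverse field, spin $\frac12$ is solved by free fermions [1,2]. Hofstetter and Henkel [3] diagonalized the spin-1 chain on up to 14 sites. They estimated the paramagnetic–ferromagnetic transition line and found the Ising operator content and scaling functions along it. Damle and Sachdev [4] argued by power counting that free fermions describe such chains near the saturation field. Rigorous universality theorems [5,6] and gap theorems for perturbed free fermions [7] assume a weak interaction. For $S\ge1$, however, the interaction stays of order one even as the anisotropy vanishes. Here we show how to control it, for every $S$.

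We consider the periodic chain

$$H=-\sum_{n=1}^N\Big[hS^z_n+\frac{1+\eta}2S^x_nS^x_{n+1}+\frac{1-\eta}2S^y_nS^y_{n+1}\Big],\qquad 0<\eta<1. \tag{1}$$

It conserves the momentum and the charge $Q=\prod_n(-1)^{S-S^z_n}$. Write $\eta=\tanh\kappa$ and define

$$h_o=\frac S{\cosh\kappa},\qquad h_*=h_o\cosh2S\kappa=S+\Big(2S^3-\frac S2\Big)\eta^2+O(\eta^4),\qquad \zeta=2S^2\eta. \tag{2}$$

The letter $C$ denotes positive constants that depend only on $S$ and may change from line to line.

At $h=h_o$ there are two product ground states, with spins along $(\pm\sin\theta,0,\cos\theta)$, where $\cos\theta=e^{-\kappa}$ [8]. The corresponding one-site states $|\pm\rangle$ have overlap $\lambda=e^{-2S\kappa}$. Their normalized sum $|0\rangle$ and difference $|1\rangle$ span a qubit, and a hat will denote compression to these qubits. From $\langle-|\vec S|+\rangle=S\lambda(0,-i\tan\theta,1/\cos\theta)$ we get

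$$\hat S^x=\frac{S\sin\theta}{\sqrt{1-\lambda^2}}\sigma^x,\qquad \hat S^y=\frac{S\lambda\tan\theta}{\sqrt{1-\lambda^2}}\sigma^y,\qquad \hat S^z=\text{const}+\frac{S\sinh\kappa}{\sinh2S\kappa}\sigma^z .$$

Thus the compression of $H$ is exactly a spin-$\frac12$ XY chain:

$$\hat H=\text{const}\cdot N-\frac J2\sum_n\Big[\hat h\sigma^z_n+\frac{1+g}2\sigma^x_n\sigma^x_{n+1}+\frac{1-g}2\sigma^y_n\sigma^y_{n+1}\Big], \tag{3}$$

with $g=\tanh2S\kappa$, $J=\zeta/g=S+O(\eta^2)$ and $\hat h=h/h_*$.

We recall its solution [1]. The Jordan–Wigner fermions obey $a_{N+1}=-Qa_1$, which fixes the allowed momenta $k\in(-\pi,\pi]$. Put

$$F(k)=\hat h-\cos k+ig\sin k=\frac{\omega_k}Je^{i\vartheta_k},\qquad b_k=\frac{1+e^{i\vartheta_k}}2a_k+\frac{1-e^{i\vartheta_k}}2a^\dagger_{-k}, \tag{4}$$

with $\omega_k\ge0$, and with $\vartheta_0=0$ if $F(0)=0$. Then

$$\hat H=\hat E^Q+H_0,\qquad H_0=\sum_k\omega_kb_k^\dagger b_k,\qquad \hat E^Q=\text{const}\cdot N-\tfrac12\sum_k\omega_k. \tag{5}$$

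The number of quasiparticles is even, except in the sector $Q=-1$ with $h\ge h_*$, where it is odd.

To compare $H$ with $\hat H$, we write each site as a qubit, which carries the charge, times an ancilla. The states $|0\rangle,|1\rangle$ have the ancilla in a reference state. For integer $S$ this requires one spurious odd state per site. We set $S^z=0$ on it, and let the bond operator $K_n$ below be a large constant on any bond that contains it. Spurious states are conserved, and replacing them by $|1\rangle$ lowers the energy. So the lowest level of either charge is physical, and lower bounds on the enlarged space apply to (1).

Hatted operators act trivially on the ancillas. Let $D_n$ project on the states in which ancilla $n$ or $n+1$ is not in its reference state. We have

$$H=\hat H+\sum_nv_n,\qquad v_n=K_n-\hat K_n-(h-h_o)(S_n^z-\hat S_n^z),$$

$$K_n=S^2-\frac{1+\eta}2S^x_nS^x_{n+1}-\frac{1-\eta}2S^y_nS^y_{n+1}-\frac{h_o}2(S^z_n+S^z_{n+1}).$$

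The following estimate says that the interaction can remove at most a fixed fraction of the energy of the fast quasiparticles, and is otherwise very small.

**Lemma.** *There are $\epsilon_0,\mu,L>0$, depending only on $S$, with the following property. Let $\eta\le\epsilon\le\epsilon_0$, $|h-S|\le\epsilon^2$ and $N\ge1/\epsilon$. Call $k$ fast if $|k|>L\epsilon$, and let $H^>$ be the fast part of $H_0$. Then $\mu\omega_k>\epsilon^2$ for fast $k$, and*

$$-t_n+\mu D_n-C\epsilon^4\le v_n\le C(t_n+D_n+\epsilon^4),\qquad \sum_nt_n\le(1-\mu)H^>, \tag{6}$$

*where each $t_n$ is a sum of operators $X^\dagger X$ with $X$ linear in the $b_k$.*

*Proof.* Regard each spin as $2S$ symmetrized spins $\frac12$, and put $q=\tanh(\kappa/2)$. Then $K_n=\frac12\sum(P_o+P_e)$, summed over the $4S^2$ pairs that join the two sites. Here $P_o$ projects on $|{\downarrow\uparrow}\rangle-|{\uparrow\downarrow}\rangle$ and $P_e$ on $|{\downarrow\downarrow}\rangle-q|{\uparrow\uparrow}\rangle$.

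For a vector in the kernel of $K_n$, the amplitude therefore depends only on the number of down spins, and gains a factor $q$ when this number rises by two. So the kernel is two-dimensional, also at $q=0$. For $q>0$ it is spanned by $|{++}\rangle$ and $|{--}\rangle$.

Let $\hat P_o,\hat P_e$ be the same projectors for two qubits, with $q$ replaced by $\hat q=\tanh S\kappa$. By (3),

$$\hat K_n=J(\hat P_o+\hat P_e)=Jd_n^\dagger d_n,\qquad d_n=\frac{a_n-a_{n+1}-\hat q(a_n^\dagger+a_{n+1}^\dagger)}{\sqrt{2+2\hat q^2}}.$$

Set $P=\hat P_o(1-D_n)$ and $R=\hat P_e(1-D_n)+D_n$. Then $1-P-R$ projects on the kernel of $K_n$, and $PK_nP=JP$. At $\eta=0$ the one-magnon states form an invariant subspace, so $RK_nP=0$, and $K_n$ is strictly positive on the range of $R$.

All these operators are smooth in $q$ near zero. Hence $\|RK_nP\|\le C\eta$. By the Cauchy–Schwarz inequality, there is $c_1\in(0,S/2)$ with

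$$(J-C\eta^2)P+3c_1R\le K_n\le(J+C\eta^2)P+CR .$$

Let $Y_n$ project on the states with $D_n=1$ or with an odd number of fermions on the bond. Since $d_n$ changes this parity,

$$d_n^\dagger d_n=P+d_n^\dagger Y_nd_n,\qquad d_n^\dagger Y_nd_n\le R\le d_n^\dagger Y_nd_n+D_n,\qquad D_n\le R .$$

The operator $S^z_n-\hat S^z_n$ has zero compression to the qubit and off-diagonal blocks of size $O(\eta)$. Therefore $\pm(S^z_n-\hat S^z_n)\le C(\eta^2+D_n)$. Since $|h-h_o|\le C\epsilon^2$, we obtain

$$\begin{aligned}v_n&\ge-(J-c_1)\,d_n^\dagger Y_nd_n+c_1D_n-C\epsilon^2d_n^\dagger d_n-C\epsilon^4,\\ v_n&\le C\big(d_n^\dagger Y_nd_n+D_n+\epsilon^2d_n^\dagger d_n+\epsilon^4\big).\end{aligned} \tag{7}$$

We now separate the fast modes. Choose $s>0$ and $0<\mu<c_1/2$ so that $(1-c_1/J)(1+s)^2\le1-2\mu$. Let a superscript $o$ refer to $h=h_o$. The Fourier component of $d_n$ is, up to a phase, $(\omega^o_k/J)^{1/2}b^o_k$, where $\omega_k^o=J(1-\sqrt{1-g^2}\cos k)$. By (4), it therefore equals $\alpha_kb_k+\beta_kb^\dagger_{-k}$, with

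$$|\alpha_k|^2+|\beta_k|^2=\frac{\omega^o_k}J\le C(k^2+\epsilon^2),\qquad |\beta_k|=\Big(\frac{\omega_k^o}J\Big)^{1/2}\Big|\sin\frac{\vartheta_k-\vartheta^o_k}2\Big| .$$

Take $L$ so large that, for fast $k$, we have $\omega_k^o\le(1+s)\omega_k$ and $\mu\omega_k>\epsilon^2$, and $\operatorname{Re}F(k)\ge k^2/10$ at all fields between $h_o$ and $h$. Since $|\partial\vartheta_k/\partial\hat h|=g|\sin k|/|F(k)|^2$, fast modes then satisfy

$$|\vartheta_k|\le C\epsilon/|k|,\qquad |\beta_k|\le C\epsilon^3/k^2 .$$

Let $d_n^>$ and $a_y^>$ be the parts of $d_n$ and $a_y$ that contain fast annihilators $b_k$, and put $r_n=d_n-d_n^>$. A linear combination of fermion operators is bounded in norm by the $\ell^2$ norm of its coefficients. There are at most $CN\epsilon$ slow modes, and $N^{-1}\sum_{\rm fast}|k|^{-p}\le C\epsilon^{1-p}$ for $p=2,4$. It follows that

$$\|r_n\|^2\le C\epsilon^3,\qquad \|a_y-a_y^>\|^2\le C\epsilon,\qquad |\{a_y,r_n\}|\le C\epsilon^2 .$$

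Anticommuting $a_y$ through $r_n$ gives $\|a_yr_n\psi\|\le C\epsilon^2\|\psi\|+C\epsilon^{3/2}\|a_y^>\psi\|$. Also $Y_n\le a_n^\dagger a_n+a_{n+1}^\dagger a_{n+1}+D_n$. Hence

$$d_n^\dagger Y_nd_n\le(1+s)\,d_n^{>\dagger}d_n^>+C\epsilon^3\Big(\sum_{y=n,n+1}a_y^{>\dagger}a_y^>+D_n\Big)+C\epsilon^4 .$$

Insert this, and $d_n^\dagger d_n\le2d_n^{>\dagger}d_n^>+C\epsilon^3$, into (7). The bounds on $v_n$ in (6) follow with

$$t_n=\big[(J-c_1)(1+s)+C\epsilon^2\big]d_n^{>\dagger}d_n^>+C\epsilon^3\sum_{y=n,n+1}a_y^{>\dagger}a_y^> .$$

Finally, $\sum_nd_n^{>\dagger}d_n^>\le(1+s)H^>/J$ and $\sum_ya_y^{>\dagger}a_y^>\le\epsilon^{-2}H^>$. So $\sum_nt_n\le(1-2\mu+C\epsilon)H^>$. ∎

**Theorem 1.** *Under the assumptions of the Lemma, fix the charge and the momentum. List the levels $E_j$ of $H$ and $\hat E_j$ of the qubit chain (3) in increasing order. If $\hat E_j\le\hat E^Q+\epsilon^2$, then*

$$0\le\hat E_j-E_j\le CN\epsilon^4. \tag{8}$$

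*Proof.* The left inequality is the min–max principle. Summing (6) gives

$$H\ge\hat H-(1-\mu)H^>+\mu\sum_nD_n-CN\epsilon^4. \tag{9}$$

The first three terms on the right commute, and they conserve charge and momentum. Their sum exceeds $\hat E^Q+\epsilon^2$ on states with a fast quasiparticle or an excited ancilla. It equals $\hat H$ on all other states. Apply min–max again. ∎

We turn to the phase diagram, where $\eta$ is fixed and $N$ is arbitrarily large. Let $E_0\le E_1\le\dots$ now denote all levels of $H$. Let $\Delta$ be the minimum of $\omega_k$ over real $k$. In the range considered below, $\Delta$ is comparable to $|h-h_*|$.

**Theorem 2.** *Fix $S$ and $A>0$. There are $\eta_0$ and $C$, depending on $S$ and $A$, such that the following holds whenever $\eta<\eta_0$, $N\ge N_0(\eta)$ and*

$$\eta^{5/2}|\ln\eta|^3\le|h-h_*|\le A\eta^2 .$$

*(P) If $h>h_*$, the ground state is unique and has $Q=+1$, and*

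$$\Big|\frac{E_1-E_0}{h-h_*}-1\Big|\le\frac C{|\ln\eta|}.$$

*(F) If $h<h_*$, the two lowest states have opposite charges, and*

$$E_1-E_0\le N^{-1/2},\qquad E_2-E_0\ge\Big(1-\frac C{|\ln\eta|}\Big)\Delta .$$

The paramagnetic phase therefore ends at

$$h_c(\eta)=S+\Big(2S^3-\frac S2\Big)\eta^2+O\big(\eta^{5/2}|\ln\eta|^3\big). \tag{10}$$

*Proof.* The error in (8) grows with $N$, so we shall cut long chains into shorter ones. Constants may now depend on $A$. We use the Lemma with $\epsilon=C\eta$, chosen so that $\epsilon^2\ge\Delta$. Periodic and antiperiodic fermions are treated separately, each on the full Fock space, and the charge is imposed at the end.

*Step 1: locality.* By (4), $\omega_k$ is comparable to $\Delta+\eta|k|+k^2$. For $|y|\le\eta$ we have $|F(k+iy)-F(k)|\le C|y|(\eta+|k|)$. This is at most $\frac12|F(k)|$ if $|y|\le1/\xi$, where $\xi=C\eta/\Delta$. So $\omega_k^{1/2}$ and $e^{\pm i\vartheta_k}$ are bounded and analytic in that strip. Put

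$$w=\lceil\xi\ln^2\eta\rceil,\qquad \tau=|\ln\eta|^{-2},\qquad \ell_0=\Delta\eta^{-4}/|\ln\eta| .$$

The hypothesis on $h$ gives

$$w(\eta^4+\Delta/\ell_0)\le\tau\Delta. \tag{11}$$

Let $b_x$ and $e_x$ be the Fourier transforms of $b_k$ and $\omega_k^{1/2}b_k$. Call site $x$ empty if $b_x$ is unoccupied and its ancilla is in the reference state. Let $\emptyset$ be the empty state, and write

$$\mathsf H=H-\langle H\rangle_\emptyset=\sum_n\mathsf h_n,\qquad \mathsf h_n=e_n^\dagger e_n+v_n-\langle v_n\rangle_\emptyset .$$

By analyticity, $a_n$ and $e_n$ are linear in $b_x,b_x^\dagger$, with coefficients that are independent of $N$ and of size $O(e^{-|n-x|/\xi})$. Truncating these sums at successive distances gives

$$\mathsf h_n=\sum_{r\ge1}\mathsf h_{n,r},\qquad \|\mathsf h_{n,r}\|\le\eta^{-C}e^{-r/\xi},\qquad \langle\mathsf h_{n,r}\rangle_\emptyset=0. \tag{12}$$

Each $\mathsf h_{n,r}$ is even, Hermitian and supported within distance $r$ of $n$. The same decomposition holds for $v_n-\langle v_n\rangle_\emptyset$ alone.

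For an interval $B$, let $\mathsf H_B$ be the sum of the terms (12) on the infinite line, compressed to states that are empty outside $B$. Consider a union of arcs of the ring, separated by at least $w/2$ sites. By (12), the compression of $\mathsf H$ to this union equals $\sum_B\mathsf H_B$, up to an error $\eta^{10}$ per arc. We absorb such errors into $\tau\Delta$.

Below, $I$ is either the ring or an interval embedded in a long ring, and it has $\ell$ sites. We write $E_I\le0$ for the lowest eigenvalue of $\mathsf H_I$ and $\gamma_I$ for its gap.

*Step 2: short systems.* Apply (6) to the $n$ within distance $w$ of $I$, and (12) to the others. Since $|\langle v_n\rangle_\emptyset|\le C\eta^4$, on states that are empty outside $I$ we have

$$\mathsf H_I\ge H_0-(1-\mu)H^>+\mu\sum_nD_n-C(\ell+w)\eta^4 .$$

The sum of the first three terms is at least $\Delta$ on the orthogonal complement of $\emptyset$. Hence

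$$\gamma_I\ge(1-C/|\ln\eta|)\Delta\qquad\text{for }\ell\le\ell_0. \tag{13}$$

That sum also dominates $\mu G$, where $G=H_0+\sum_nD_n$. Call a normalized eigenvector low if its energy is at most $E_I+\Delta$. For $\ell>\ell_0$, (11) shows that low states satisfy

$$\langle G\rangle\le C\ell\tau\Delta/w. \tag{14}$$

*Step 3: cutting.* Let $\chi_j(x)$ equal 1 on the hole $|x-j|\le w$, vanish for $|x-j|\ge2w$, and be linear in between. Take at most $M=10^5$ cuts $j$, at least $10w$ apart, and put $f=1-\sum_j\chi_j$.

Consider the channel that keeps a fermion at $x$ with amplitude $f(x)$ and resets the ancillas in the holes. On the fermions it is the second quantization of the isometry $\phi\mapsto f\phi\oplus\sqrt{1-f^2}\,\phi$, followed by the trace over the second summand. Let $\Phi$ be its action on even observables, and write $[T]=\sum T_{xy}b_x^\dagger b_y$. Then:

- $\Phi([T])=[fTf]$ and $\Phi(D_n)\le D_n$;
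- $\Phi$ fixes operators supported where $f=1$;
- one of its Kraus operators is $\Gamma=\prod_xf(x)^{b_x^\dagger b_x}$, multiplied by the projector on reference ancillas in the holes.

Let $q_n=e_n^\dagger e_n+t_n+D_n$, and define

$$Z_j=\sum_{|n-j|\le3w}\big(q_n+\Delta b_n^\dagger b_n\big)+[\chi_j\omega\chi_j]\ge0 .$$

For $n$ within $3w$ of a cut, we use $\pm\mathsf h_n\le C(q_n+\eta^4)$, together with $fTf\le2T+2(1-f)T(1-f)$ for $T\ge0$. The kernels of the quadratic parts of the $q_n$ sum to at most $2\omega$. For all other $n$ we use (12). This gives

$$\Phi(\mathsf H)-\mathsf H\le C\sum_{\rm cuts}Z_j+C\tau\Delta,\qquad 1-\Gamma^2\le\Delta^{-1}\sum_{\rm cuts}Z_j. \tag{15}$$

Summed over all positions $j$, the operator $\chi_j\omega\chi_j$ becomes the Fourier multiplier $N^{-1}\sum_p|\tilde\chi(p)|^2\omega_{k+p}$, where $\tilde\chi(p)=\sum_x\chi_0(x)e^{-ipx}$. Since $\omega_{k+p}\le C(\omega_k+\Delta\xi^2p^2)$, this multiplier is at most $C(w\omega_k+\Delta\xi^2/w)\le Cw\omega_k$. Thus $\sum_jZ_j\le CwG$.

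Given two low states, (14) now shows that every stretch of $\ell/100M$ sites contains a *good* position $j$, meaning that $\langle Z_j\rangle\le C\tau\Delta$ in both states.

Let these states be the ground state $\psi_0$ and, if it is low, the next eigenvector $\psi_1$. Cut at good positions, and call the remaining intervals $B$. The Kraus operators keep the outside of $I$ empty, and $\mathsf H_I-E_I\ge0$. We may therefore discard all of them except $\Gamma$. By (15), every unit vector $\psi$ in the span of these states satisfies

$$\begin{gathered}\|\psi-\Gamma\psi\|^2\le C\tau,\\ \Big\langle\Gamma\psi,\Big(\sum_B\mathsf H_B-E_I\Big)\Gamma\psi\Big\rangle\le\langle\psi,(\mathsf H_I-E_I)\psi\rangle+C\tau\Delta .\end{gathered} \tag{16}$$

Taking $\psi=\psi_0$ and using the variational principle gives $|\sum_BE_B-E_I|\le C\tau\Delta$. So $E_I$ may be replaced by $\sum_BE_B$ on the left of (16).

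*Step 4: induction on the length.* Let $\ell>\ell_0$. Let $\bar\gamma$ be the minimum of $\Delta$ and the gaps of all intervals with at most $(1-1/6M)\ell$ sites. If $I$ is the ring, take all intervals instead. Assume $\bar\gamma\ge\Delta/2$. We claim that, for a sufficiently large power $\ell_1=\eta^{-C}$,

$$\gamma_I\ge\bar\gamma-C\tau\Delta,\qquad\text{and}\qquad\gamma_I\ge\bar\gamma-2\ell^{-1/2}\ \text{ if }\ell\ge\ell_1. \tag{17}$$

We may suppose $\gamma_I<\bar\gamma$, so that $\psi_1$ is low. The first bound follows from (16) and min–max, with one good cut near the middle.

For the second bound, make $M$ good cuts with nearly equal spacing. Let $p_B$ project on the excited states of $\mathsf H_B$. By (16),

$$\sum_B\big(\|p_B\Gamma\psi_0\|^2+\|p_B\Gamma\psi_1\|^2\big)\le2 .$$

Hence some interval $B$ of length at least $\ell/2M$ has $\|p_B\psi_0\|,\|p_B\psi_1\|\le1/100$. The ground state of $\mathsf H_B$ is unique. So the expectations in $\psi_0$ and $\psi_1$ of any even unitary supported on $B$ differ by at most $6/100$.

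Now discard these cuts, and make a single good cut in the middle third of $B$. Let $\mathsf H'$ be the sum of the Hamiltonians of the resulting intervals and the number of non-empty sites in the hole. It has a unique ground state $\Omega'$, of energy $E'$, and a gap of at least $\bar\gamma$. By (16),

$$|\langle\Omega',\psi_0\rangle|^2\ge1-C\tau,\qquad\text{and hence}\qquad|\langle\Omega',\psi_1\rangle|^2\le C\tau .$$

The unitary $u(t)=e^{it\mathsf H'}e^{-it\mathsf H_I}$ is generated by the time evolution of $\mathsf H'-\mathsf H_I$, and this difference contains only terms that meet the hole. We use the Lieb–Robinson bound for even fermionic interactions [9]. Under (12), it says that the evolution of an even operator $O$ supported on $X$ changes by at most

$$\eta^{-C}|X|\,\|O\|\exp\big(\eta^{-C}|t|-d/C\xi\big)$$

when all terms reaching farther than $d$ from $X$ are dropped. For $\ell\ge\ell_1$ and $|t|\le\sqrt\ell$, it follows that $u(t)$ is within $1/100$ of the corresponding unitary built from the terms inside $B$. Therefore

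$$\big|\langle\psi_1,u(t)\psi_1\rangle-\langle\psi_0,u(t)\psi_0\rangle\big|\le\tfrac1{10},\qquad \langle\psi_0,u(t)\psi_0\rangle=e^{it(E'-E_I)}+O(\tau). \tag{18}$$

These imply $|\langle\psi_1,e^{it(\mathsf H'-E'-\gamma_I)}\psi_1\rangle-1|\le\frac14$. Averaging over $|t|\le\sqrt\ell$ in the eigenbasis of $\mathsf H'$ yields

$$\frac34\le C\tau+\frac1{\sqrt\ell\,(\bar\gamma-\gamma_I)},$$

which proves (17).

Start from (13), and let the length grow geometrically. Reaching $\ell_1$ takes $C|\ln\eta|$ steps, with a total loss of at most $C\Delta/|\ln\eta|$. All later steps together lose at most $C\ell_1^{-1/2}\le\tau\Delta$. The assumption $\bar\gamma\ge\Delta/2$ is thus preserved, and (13) holds for all intervals and all long rings.

*Step 5: return to the spins.* The operators $sv_n+(1-s)\mu D_n$, with $0\le s\le1$, obey the same estimates as $v_n$. So the gap stays open along this interpolation, and the ground state of each ring has the parity of $\emptyset$.

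Next, repeat the argument for (18) with the ground states of the antiperiodic and periodic rings. Use cuts that are good for both, and place the boundary twist outside $B$. Both states are close to the same ground state on $B$, and the approximating unitary and $E'$ are the same for both. Their energies $E^\pm$ therefore satisfy

$$|e^{it(E^+-E^-)}-1|\le\tfrac14\qquad\text{for }|t|\le\sqrt N,$$

whence $|E^+-E^-|\le\frac12N^{-1/2}$. By analyticity, the two subtracted constants $\langle H\rangle_\emptyset$ differ by an amount exponentially small in $N$.

For $h<h_*$, the parity rule below (5) admits both ground states. This proves (F).

For $h>h_*$, it admits only the antiperiodic one. This gives the lower bound in (P), since $\Delta=\omega_0=(h-h_*)(1+O(\eta^2))$. For the upper bound, make one good cut in the periodic ring. Add to $\Omega'$ a single fermion whose wave function is a half sine wave on the central half of the hole. This state has $Q=-1$. For the added fermion,

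$$\langle H_0\rangle\le\Delta+C\eta/w+C/w^2,\qquad \langle H^>\rangle\le C/w^2 .$$

By (6), (11) and Step 3, the trial state has energy at most $E^-+(1+C\tau)\Delta$. ∎

It remains to identify the critical behaviour. Let $e$ be the ground-state energy per site of the infinite chain at the given $h$ and $\eta$. Define

$$\mathcal F_\pm(z)=\mp\frac1\pi\int_{|z|}^\infty\frac{\sqrt{u^2-z^2}}{e^u\pm1}\,du .$$

**Theorem 3.** *Let $N\to\infty$ with $N\eta\to\infty$ and $N^2\eta^3\to0$. Put $h=h_*+\zeta z/N$, with $z$ real and fixed. In the sector of charge $Q=\pm1$ and momentum $2\pi p/N$, the scaled levels $N(E_j-Ne)/\zeta$ converge, with multiplicities, to the numbers*

$$\mathcal F_\pm(z)+\sum_{r\in\mathcal R}\sqrt{z^2+4\pi^2r^2},\qquad \sum_{r\in\mathcal R}r=p. \tag{19}$$

*For $Q=+1$, $\mathcal R$ runs over the finite subsets of $\mathbb Z+\frac12$ of even size. For $Q=-1$, it runs over the finite subsets of $\mathbb Z$, of odd size if $z\ge0$ and of even size if $z<0$.*

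*Proof.* We first treat $\hat H$. We have $Ng\to\infty$ and $N(\hat h-1)/g\to z$. Hence $N\omega_{2\pi r/N}/\zeta\to\sqrt{z^2+4\pi^2r^2}$ for each $r$. The bound $\omega_k\ge\zeta|k|/C$ shows that only boundedly many modes contribute below any given scaled energy.

For large $N$ we have $h>h_o$. The zeros of $\omega_k^2$ in the upper half-plane are then $iy_1$ and $iy_2$, with $0\le y_1<y_2\le C\eta$. Apply Poisson summation to (5), and deform the contour around the cut joining these zeros. With $\hat e$ the bulk energy per site of $\hat H$, this gives

$$\hat E^\pm-N\hat e=\mp\frac{NJ}\pi\int_{y_1}^{y_2}\frac{\sqrt{g^2\sinh^2y-(\hat h-\cosh y)^2}}{e^{Ny}\pm1}\,dy .$$

The square root is at most $2gy$. Substituting $y=u/N$, dominated convergence yields $N(\hat E^\pm-N\hat e)/\zeta\to\mathcal F_\pm(z)$. So (19) holds for $\hat H$.

Now take $\epsilon=C\eta$. The excitation energies involved are $O(\eta/N)$, which is less than $\epsilon^2$, so Theorem 1 applies. Also $|e-\hat e|\le C\eta^4$, by (9) and the variational principle. Passing from $\hat H$ to $H$ thus changes each scaled level by at most $CN^2\eta^4/\zeta=O(N^2\eta^3)$, which tends to zero. ∎

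At $z=0$ we have $\mathcal F_+=-\pi/12$ and $\mathcal F_--\mathcal F_+=\pi/4$. Comparison with the conformal formulas [10] gives the central charge $c=\frac12$ and $x_\sigma=\frac18$. The spectrum (19) consists exactly of the towers $(0,0)$ and $(\frac12,\frac12)$ for $Q=+1$, and $(\frac1{16},\frac1{16})$ for $Q=-1$.

For general $z$, the scaled spin and energy gaps are

$$S_\sigma(z)=\max(z,0)+\frac1\pi\int_{|z|}^\infty\frac{\sqrt{u^2-z^2}}{\sinh u}\,du,\qquad S_\epsilon(z)=2\sqrt{z^2+\pi^2}.$$

These are the Ising scaling functions [2] that were tested numerically in [3]. The spin enters only through $h_*$ and $\zeta$, and all levels share the metric factor $1/\zeta$.

We add three remarks. First, for $S=1$, (10) reads $h_c=1+\frac32\eta^2+o(\eta^2)$. This corrects the perturbative curve $h=1+\frac54\eta^2$ of [3], which for small $\eta$ lies inside the phase (F). The table shows ratios formed from the finite-lattice estimates of [3], next to the weak-anisotropy values derived here.

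| $\eta$ | 0.3 | 0.15 | 0.1 | weak anisotropy |
|---|---|---|---|---|
| $(h_c-1)/\eta^2$ | 0.71 | 0.93 | 1.1(1) | $3/2$ |
| $\zeta/\eta$ | 1.42 | 1.59 | 1.70(1) | $2$ |

The ratio of the inverse metric factor to $\zeta$, fitted in [3] by a constant near $0.75$, equals 1 in the regime of Theorem 3. The data of [3] already drift that way, from $0.73$ at $\eta=1$ to $0.82$ at $\eta=0.3$.

Second, several ingredients have precedents. The free-fermion picture near saturation is that of [4], where the amplitudes for a given spin are not determined. Even and odd combinations of the factorized states were studied in [11]. The channel in Step 3 is the geometric localization of [12], and the time average in Step 4 follows the treatment of local perturbations in [13]. The recent finite-size gap criterion of [14] assumes a Hermitian spatial transfer matrix, which we do not need.

Third, the results have limits. Theorem 3 concerns a joint limit and does not prove conformal invariance at fixed $\eta$. Theorem 2 holds at fixed $\eta$, but it leaves open a narrow strip around $h_*$ and does not show that this strip contains only one transition. The oscillation of correlations below $h_o$ is not addressed.

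To summarize, the Ising operator content and scaling functions found numerically for spin 1 hold for every spin in the window $N^{-1}\ll\eta\ll N^{-2/3}$. In the infinite chain, the gapped phases on both sides of the transition are established, and the leading shift of the critical line is determined exactly.
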